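# The anchored-branch decoder: subexponential decoding of quantum LDPC codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact decoders for general quantum low density parity check (QLDPC) codes search through branches of error mechanisms, at a worst-case cost that is exponential in the error weight. The closed-branch decoder, for example, needs a search budget proportional to $dj^d$ for its best precision, where $d$ is the distance and $j$ the row weight. We show that this exponential cost can be avoided. For any parity check matrix with $n$ columns and bounded row and column weights, and any $t\ge\log^3 n$, a minimum-weight correction of weight at most $t$ can be found deterministically in time $2^{O(t\log\log t/\sqrt{\log t})}$ and polynomial space. The same bound holds for computing the distance. For codes of polynomial distance under weak local stochastic noise, a predecoder extends the result to a logical error probability of at most $(p/p_0)^{d/2}$ in worst-case time $2^{o(d)}$. The proofs use the recent subexponential algorithm for sparse constraint satisfaction. Our main step is to encode the decoding problem for that algorithm with $O(t\log\log t)$ bits, even when $n$ is much larger than $t$.

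## I. Introduction

A quantum error correction code protects information only if a classical decoder can turn the measured syndrome into a good correction. Surface codes can be decoded by matching [2]. General QLDPC codes, such as the bivariate bicycle (BB) codes [3], use fewer qubits but lack that structure. They are usually decoded by heuristics such as belief propagation with ordered statistics [4].

The closed-branch (CB) decoder of deMarti iOlius and Etxezarreta Martinez [1] grows branches of error mechanisms until they explain part of the syndrome. Its complexity is $O(n\max_{\rm gr}\max_{\rm br})$, where the two parameters cap the search. Small caps perform well in the simulations of [1], but the best precision requires a product proportional to $dj^d$.

Searches with proved guarantees are also exponential in the worst case. These include the irreducible cluster algorithm of Dumer, Kovalev and Pryadko [5], the decision-tree decoder of Ott, Hetényi and Beverland [6], and recent exact distance algorithms [7, 8]. Zhao, Yuan and Liu [9] obtained minimum-weight decoding of every QLDPC code in linear *expected* time at low noise. Their search still costs $2^{O(q)}$ on clusters of size $q$, and their bound on the probability of missing a deadline is polynomial in that deadline.

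The refutation of the Exponential Time Hypothesis [10, 11] provides a new tool, whose parameterized consequences are studied in [12]. Silas [13] applied it to decode LDPC codes, and to compute their distance, in time $2^{O(n/\sqrt{\log n})}$. This is subexponential in the block length, but it is slower than branching whenever $t\le n^{1-\Omega(1)}$. That regime includes the correctable errors of any code with $d=O(\sqrt n)$.

There is an obstacle to replacing $n$ by $t$. A branch of $t$ mechanisms is described by $O(t)$ local choices, but verifying it means comparing checks whose names have about $\log n$ bits. The direct encoding therefore has size $t\log n$, and a saving of $\sqrt{\log t}$ in the exponent does not make up for this.

In this work we remove the obstacle with the *anchored-branch decoder*. It guesses a cheap set of reference nodes, called anchors, and names checks relative to them. We prove that every error can be cut so that the names to be compared have total length $O(t\log\log t)$. This gives two results.

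- Minimum-weight decoding up to weight $t\ge\log^3n$ takes time $2^{O(t\log\log t/\sqrt{\log t})}$ (Theorem 1).
- If $d\ge n^{\alpha}$ for a constant $\alpha>0$, a logical error probability of $(p/p_0)^{d/2}$ is attained in worst-case time $2^{O(d(\log\log d)^2/\sqrt{\log d})}$ (Theorem 2). The number of errors may be proportional to $n$.

To our knowledge, these are the first bounds that are subexponential in the weight or distance for arbitrary sparse matrices with $t,d\le n^{1-\Omega(1)}$. The subexponential solver is due to [10, 11]. Our cutting procedure adapts the ball-growing technique of [16]. The predecoder borrows from small-set-flip decoding [17] and from the cluster counting of [18].

Section II introduces the objects and tools. Section III describes the decoder and proves its complexity. Section IV gives the guarantees for adversarial and random noise.

## II. Closed branches and anchors

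Let $H$ be a binary noise parity check matrix with $n$ columns, one for each error mechanism, and no zero rows. Every row and column has weight at most a constant $\Delta\ge2$. We identify binary vectors with their supports, so $+$ denotes symmetric difference. Logarithms are in base two, implicit constants may depend on $\Delta$, and $n$ is sufficiently large.

An error $E$ produces the syndrome $s=HE$. A matrix $L$, with polynomially many rows, records the logical action of each mechanism. A correction $x$ succeeds if $Hx=s$ and $L(x+E)=0$. The distance $d$ is the least $|x|$ with $Hx=0$ and $Lx\neq0$. A general stabilizer code fits this description with one column for each single-qubit Pauli operator.

The nodes of the Tanner graph $T$ are the columns and the checks, in a fixed order. For a solution $x$ of $Hx=s$, let $G(x)$ be the subgraph induced by the columns of $x$ and their adjacent checks. In the terminology of [1], the components of $G(x)$ are closed branches, and together they form a closed tree.

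A set that is connected to known nodes has a short description.

**Lemma 1.** Let $Y\subseteq W$ be sets of nodes of $T$, with every node of $W$ joined to $Y$ by a path inside $W$. Given $Y$, the set $W$ can be recovered in polynomial time from a binary string of length at most $\Delta|W|$ with exactly $|W\setminus Y|$ ones.

*Proof.* Explore $W$ by breadth-first search from $Y$. For each neighbour in $T$ of the current node, write $1$ if it is an undiscovered node of $W$, and $0$ otherwise. The string determines the search. ∎

We use the following result as a black box. The *scope* of a constraint is the set of variables that it reads.

**Fact 1** ([10, 11], in the forms stated in [14, 15]). Consider a Boolean constraint satisfaction problem (CSP) whose scopes have total size at most $N$ and individual size at most $N^{9/10}$. Suppose that a fixed algorithm evaluates the constraints from a description of length $\Lambda$ in time $(N+\Lambda)^{O(1)}$. Then satisfiability can be decided deterministically in time $(N+\Lambda)^{O(1)}2^{O(N/\sqrt{\log N})}$ and space $(N+\Lambda)^{O(1)}$.

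For $\Lambda=N^{O(1)}$ this is [14, Theorem 2.2], which suffices whenever $t\ge n^{\Omega(1)}$. The dependence on $\Lambda$ is stated in [15] for bipartite networks. Our instances are such networks once the private variables of each constraint are eliminated by exhaustive search. A satisfying assignment is obtained by fixing the variables one at a time.

## III. The anchored-branch decoder

We solve a slightly more general problem, which also covers unequal error probabilities and distance computation. The input consists of:

- the matrix $H$, a syndrome $s$ and an integer $t$;
- an arbitrary, possibly dense, row vector $g$ and a bit $b$;
- a nonnegative integer cost of $O(\log n)$ bits for each column.

A *solution* is a vector $x$ with $Hx=s$ and $g\cdot x=b$. Its cost is the sum of the costs of its columns. Ordinary decoding has $g=0$, $b=0$ and unit costs.

### A. Branch carving

A check at distance $R$ from the anchors will take $O(R+1)$ bits to name. Far from the anchors we can therefore afford to cut only a few edges. The next lemma resolves this difficulty: a ball that grows slowly can be cut off cheaply, while a ball that grows quickly is large enough to pay for new anchors.

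For a set of nodes $P$ in a graph $G$, let $\partial(P)$ be the number of edges of $G$ leaving $P$.

**Lemma 2.** Let $G$ have $\nu$ nodes and maximum degree at most $\Delta$. Suppose that every node is within distance $\rho\ge2$ of a set $Y$, and let $A\ge3$. There are a set $Z\supseteq Y$ and a partition of the nodes into connected *pieces* such that:

(a) Every node of $Z$ is joined to $Y$ inside $Z$, and $|Z\setminus Y|\le 11\nu(1+\log\rho)/A$.

(b) Every node of $Y$ is a piece by itself, and every piece has at most $A\rho$ nodes.

(c) Each piece $P$ has a centre $v_P\in P$ and an anchor $z_P\in Z$ at distance $R_P\le\rho$ from $v_P$. All nodes of $P$ are within distance $R_P$ of $v_P$. If $R_P\ge1$, then $\partial(P)\ge1$.

(d) $\sum_P(R_P+1)\,\partial(P)\le48\Delta\nu\ln A$.

*Proof.* Start with $Z=Y$, and let $U$ be the set of nodes not yet assigned to a piece. While $U\neq\emptyset$, choose $v\in U$ maximizing $R=\operatorname{dist}_G(v,Z)$. Put $h=\lfloor R/6\rfloor$, and let $B_r$ be the ball of radius $r$ about $v$ in the induced graph $G[U]$. Apply the first applicable rule.

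1. If $h<\ln A$, make $\{v\}$ a piece.
2. If $|B_{2h}|>Ah$, add to $Z$ a shortest path in $G$ from $v$ to $Z$.
3. Otherwise, choose $h\le r<2h$ with $|B_{r+1}|\le(1+2\ln A/h)|B_r|$, and make $B_r$ a piece.

A new piece has centre $v$, and its anchor is a nearest node of the current $Z$.

The radius in rule 3 exists. If $|B_h|\le h$, the balls have stopped growing and $r=h$ works. Otherwise $|B_{2h}|/|B_h|<A$, so one of the $h$ successive ratios is at most $A^{1/h}$. Since $h\ge\ln A$, this is at most $1+2\ln A/h$.

Every step enlarges $Z$ or shrinks $U$. The process therefore terminates, and $R$ never increases.

For (a), rule 2 adds $R\le11h<11|B_{2h}|/A$ nodes. Charge $11/A$ to each node of $B_{2h}$. Such a node was at distance at least $2R/3$ from $Z$ before the step, and is at distance at most $R/3$ afterwards. Its distance was positive and has at least halved, so no node is charged more than $1+\log\rho$ times.

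For (b) and (c), a piece made by rule 3 has radius less than $R/3$, so it avoids $Y$. Its size is at most $Ah\le A\rho$. A piece with $R_P\ge1$ contains no node of $Y$, whereas its component in $G$ does. Hence some edge leaves it.

For (d), let $f(P)$ count the edges from $P$ to $U\setminus P$ when $P$ is made. Under rule 1,
$$(R_P+1)f(P)\le6\Delta(h+1)\le12\Delta\ln A.$$
Under rule 3,
$$(R_P+1)f(P)\le12h\cdot\Delta\,\frac{2\ln A}{h}\,|P|=24\Delta|P|\ln A.$$
Each edge between two pieces is counted by $f$ at the earlier piece, and the later piece has no larger value of $R_P$. The sum in (d) is thus at most $2\sum_P(R_P+1)f(P)\le48\Delta\nu\ln A$. ∎

### B. The decoder schedule

Assume $\log^3n\le t\le n$, and set
$$K=\lceil t^{1/4}\rceil,\qquad \rho=\lceil\log n\,\log t\rceil,\qquad N=\lceil Ct\log\log t\rceil,$$
where $C$ is a sufficiently large constant. The decoder splits the unknown error among $K$ *blocks* and the checks among $K$ *hubs*. Each block reports its syndrome to the hubs, and each hub verifies its share of $Hx=s$.

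A *plan* consists of the following data. The implicit constants are those supplied by the proof of Theorem 1.

1. A list of $O(t/\rho)$ nodes, which together with the checks of $s$ form a set $Y$.
2. A string of length $O(t)$ with $O(t/\log t)$ ones, which describes an anchor set $Z\supseteq Y$ through Lemma 1.
3. Intervals $Z_1,\dots,Z_K$ of the ordered set $Z$, which may overlap or be empty, and a partition of the checks into intervals $I_1,\dots,I_K$.
4. Nonnegative integers $M_{ik},N_i\le N$ for $1\le i,k\le K$, cost budgets $\beta_i$ of $O(\log n)$ bits, and bits $b_i$ whose sum modulo two is $b$.

Item 1 takes $O(t/\log t)$ bits. Item 2 has $2^{O(t\log\log t/\log t)}$ possibilities. Since $\log n\le t^{1/3}$, items 3 and 4 take $O(K\log n+K^2\log t)=O(t^{7/12})$ bits. The number of plans is therefore
$$2^{O(t\log\log t/\log t)}.\tag{1}$$

For a given plan and a check $a$, define
$$\mu_i(a)=1+\operatorname{dist}_T(a,Z_i),\qquad \kappa_i(a)=(2\Delta)^{-\mu_i(a)},$$
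and extend both functions additively to sets of checks. Unreachable checks have $\mu_i=\infty$ and $\kappa_i=0$. The allowed messages from block $i$ to hub $k$ are
$$\mathcal M_{ik}=\{\sigma\subseteq I_k:\ \mu_i(\sigma)\le M_{ik}\}.$$
Put $\ell_{ik}=\lceil\log|\mathcal M_{ik}|\rceil$.

**Lemma 3.** We have $\sum_a\kappa_i(a)\le|Z_i|$ and
$$\ell_{ik}\le1+M_{ik}\log(2\Delta)+2\kappa_i(I_k).\tag{2}$$
A message and its $\ell_{ik}$-bit index can be computed from each other in polynomial time.

*Proof.* At most $|Z_i|\Delta^r$ nodes lie at distance $r$ from $Z_i$. Summing the resulting geometric series gives the first claim. Next,
$$|\mathcal M_{ik}|\le(2\Delta)^{M_{ik}}\prod_{a\in I_k}\bigl(1+\kappa_i(a)\bigr)\le(2\Delta)^{M_{ik}}\exp\bigl(\kappa_i(I_k)\bigr),$$
which gives (2). Finally, dynamic programming counts the subsets of each suffix of $I_k$ within each budget up to $M_{ik}$. These counts convert between a message and its lexicographic index. ∎

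The CSP of the plan has a string $u_i$ of $N_i$ variables for each block, and a string $m_{ik}$ of $\ell_{ik}$ variables for each block and hub. It has two kinds of constraints.

- **Block $i$** reads $u_i,m_{i1},\dots,m_{iK}$. The string $u_i$ must describe a set $W_i\supseteq Z_i$ through Lemma 1, followed by one bit per node of $W_i$ that marks a set of columns $x_i$. The set $x_i$ must cost at most $\beta_i$ and satisfy $g\cdot x_i=b_i$. For every $k$, the string $m_{ik}$ must be the index of $(Hx_i)\cap I_k$ in $\mathcal M_{ik}$.
- **Hub $k$** reads $m_{1k},\dots,m_{Kk}$. These must be valid indices of messages whose sum is $s\cap I_k$.

Both kinds can be evaluated in time $n^{O(1)}$.

**Algorithm 1 (anchored-branch decoder).**

1. Enumerate the plans. Discard those that are malformed or whose CSP violates the scope bounds of Fact 1.
2. Solve each remaining CSP. If it is satisfiable, extract an assignment and form $x_1+\dots+x_K$.
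3. Return the cheapest vector formed, or report failure if there is none.

### C. Correctness and complexity

**Theorem 1.** Let $t\ge\log^3n$. Algorithm 1 is deterministic, uses polynomial space, and runs in time
$$2^{O(t\log\log t/\sqrt{\log t})}.$$
Any vector that it returns is a solution. If a solution of weight at most $t$ exists, the algorithm returns a solution that costs no more than any solution of weight at most $t$.

*Proof.* If $t>n$, we replace it by $n$. The time and space bounds follow from (1) and Fact 1. Polynomial factors in $n$ are absorbed because $t\ge\log^3n$.

The hub constraints give $H\sum_ix_i=s$, and the block constraints give $g\cdot\sum_ix_i=b$. Costs are nonnegative, so $\sum_ix_i$ costs at most $\sum_i\beta_i$, even if the $x_i$ overlap.

Let $x^*$ be a cheapest solution of weight at most $t$, with ties broken in favour of smaller weight. It remains to exhibit a plan that is not discarded, has a satisfiable CSP, and has $\sum_i\beta_i$ equal to the cost of $x^*$.

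*Step 1: anchors.* The graph $G=G(x^*)$ has $\nu\le(\Delta+1)t$ nodes and contains every check of $s$. The columns of a component that avoids $s$ have zero syndrome. There is at most one such component. Indeed, given two, one of them or their union would have even overlap with $g$ and could be removed from $x^*$.

Start $Y$ with the checks of $s$ and one node of this exceptional component, if it exists. While some node of $G$ is farther than $\rho$ from $Y$ in $G$, add it to $Y$. The balls of radius $\lfloor\rho/2\rfloor$ about the nodes added in this way are disjoint, and each has more than $\rho/2$ nodes. At most $2\nu/\rho$ nodes are therefore added.

Apply Lemma 2 with $A=\lceil\log^2t\rceil$. Since $\rho\le t$, we have $|Z\setminus Y|=O(t/\log t)$. Together with $|Z|\le\nu$ and Lemma 1, this supplies items 1 and 2 of the plan.

*Step 2: blocks.* Give each node of $Z$ load $1$, and give each piece load
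$$\omega(P)=|P|+(R_P+1)\,\partial(P).$$
By Lemma 2, the total load is $O(t\log\log t)$. Each individual load is $O(A\rho^2)=O(t^{2/3}\log^4t)$.

List the nodes of $Z$ in order, each followed by the pieces anchored at it. Any list can be cut greedily into $K$ consecutive runs, each with load at most the total divided by $K$ plus the largest individual load. The loads $\omega_i$ of our runs thus satisfy
$$\sum_i\omega_i=O(t\log\log t),\qquad\max_i\omega_i=O(t^{3/4}\log\log t).\tag{3}$$

Let $Z_i$ consist of the nodes of $Z$ listed in run $i$ and the anchors of its pieces. At most one of these anchors is listed before the run, so $Z_i$ is an interval and $|Z_i|\le\omega_i+1$. Let $x_i$ be the set of columns in the pieces of the run. The sets $x_i$ partition $x^*$. Take $\beta_i$ to be the cost of $x_i$, and put $b_i=g\cdot x_i$.

Let $W_i$ be the union of $Z_i$, the pieces of the run, and a shortest path from the centre of each piece to its anchor. Each path adds at most $R_P\le R_P\,\partial(P)$ nodes, so $|W_i|\le2\omega_i+1$. Lemma 1 gives a description $u_i$ of length
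$$N_i\le(\Delta+1)(2\omega_i+1).\tag{4}$$

*Step 3: block syndromes.* Suppose that a check $a$ is adjacent to an odd number of columns of a piece $P$. We claim that $a$ is an endpoint of an edge leaving $P$.

This is clear if $a\notin P$. If $a\in P$, then $P$ has more than one node, so $a\notin s$ by Lemma 2(b). The check $a$ then has an even number of neighbours in $x^*$, and one of them lies outside $P$. This proves the claim.

Each edge has exactly one check as an endpoint, so $P$ has at most $\partial(P)$ such checks. Each is within distance $2R_P+1$ of $z_P$. Consequently,
$$\mu_i(Hx_i)\le2\omega_i,\qquad \mu_i(a)\le2\rho+2\quad\text{for }a\in Hx_i.\tag{5}$$

*Step 4: hubs.* Give each check $a$ the load
$$\sum_i\kappa_i(a)+\sum_{i:\,a\in Hx_i}\mu_i(a).$$
The second sum has at most $\Delta$ terms, because the $x_i$ are disjoint. Each check therefore has load at most $K+\Delta(2\rho+2)$. By Lemma 3, (3) and (5), the total load is $O(t\log\log t)$.

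Cut the ordered checks into $K$ intervals $I_k$, each of load $O(t^{3/4}\log\log t)$. Set $M_{ik}=\mu_i\bigl((Hx_i)\cap I_k\bigr)$. This completes a plan whose CSP is satisfied by the strings $u_i$ and the true messages.

*Step 5: scope sizes.* By Lemma 3, (4) and (5), block $i$ has scope size
$$N_i+\sum_k\ell_{ik}=O(K+\omega_i).$$
By (2), the scope size of hub $k$ is at most $K$ plus a constant times the load of $I_k$. Every scope thus has size $O(t^{3/4}\log\log t)\le N^{9/10}$. The total scope size is $O(K^2+t\log\log t)$, which is at most $N$ for sufficiently large $C$. The plan is not discarded. ∎

### D. The predecoder

At a constant noise rate the error typically has weight proportional to $n$, so Theorem 1 cannot be applied directly with $t$ close to $d$. We first run a polynomial-time predecoder that leaves a residual syndrome with a small explanation.

From now on, two columns are *adjacent* if they share a check. Connectivity and components of column sets refer to this relation. Fix a rational constant $0<\varepsilon\le1/2$, and put $q=\lceil18\log n/\varepsilon\rceil$.

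The predecoder maintains a correction $x$, initially zero, and a set of *live* checks, initially all checks. A *defect* is a live check in $s+Hx$. For a penalty $\lambda$ and a set of columns $U$, define
$$\phi(U)=|x\cap U|+\lambda\cdot\#\{\text{defects adjacent to }U\}.$$
Let $\Phi$ be the value of $\phi$ on the set of all columns.

Stage $i=1,\dots,J$ uses $\lambda=2^i/\Delta$, where $J=O(\log\log n)$ is the least positive integer with $2^J/\Delta\ge\varepsilon q/3$. In each stage, the predecoder applies the following moves to nonempty connected sets $U$ with $|U|\le q$, until neither move is available.

- **Flip.** Replace $x$ by $x+U$ if this lowers $\Phi$ by at least $|U|/2$.
- **Erase.** If $\phi(U)\ge\varepsilon q/3$, set $x$ to zero on $U$ and permanently declare all checks adjacent to $U$ dead. This lowers $\Phi$ by $\phi(U)$.

Like destructive growth in [1], a flip may undo earlier choices. An erasure postpones a difficult region until Algorithm 1 is called.

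There are polynomially many candidate sets, since $q=O(\log n)$. Every move lowers the polynomially bounded quantity $\Phi$ by at least $1/2$. The predecoder therefore takes polynomial time.

Call a set of columns $S$ *compact* if it has at most $|S|/\log n$ components.

**Lemma 4.** Let $s=HE$. At the end of each stage:

(a) Every connected set $C$ with $|C|>q$ has $\phi(C)\le\varepsilon|C|$.

(b) Every component $C$ of $x\cup E$ has $\phi(C)\le3|E\cap C|$.

(c) The sets erased in that stage lie in a compact set $S$ with $|E\cap S|\ge\varepsilon|S|/20$, and there are at most $|S|/\log n$ of them.

*Proof.* For (a), cut a tour around a spanning tree of $C$ into segments. This covers $C$ by at most $3|C|/q$ connected sets of size at most $q$. None can be erased, so each has $\phi<\varepsilon q/3$. The claim follows because $\phi$ is subadditive.

For (b), note that $|C|\le\phi(C)+|E\cap C|$. If $|C|>q$, part (a) gives $\phi(C)\le|C|/2$, and hence $\phi(C)\le|E\cap C|$.

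If $|C|\le q$, flipping $y=(x+E)\cap C$ would remove all defects adjacent to $C$ and lower $\Phi$ by $\phi(C)-|E\cap C|$. This change is additive over the components of $y$, none of which is an available flip. Therefore
$$\phi(C)-|E\cap C|\le\frac{|y|}2\le\frac{\phi(C)+|E\cap C|}2,$$
which proves (b).

For (c), let $x^0$ be the correction at the start of the stage. At that moment, every component $C$ of $x^0\cup E$ satisfies
$$|x^0\cap C|\le3|E\cap C|,\qquad\phi(C)\le6|E\cap C|.\tag{6}$$
For the first stage this follows from $x^0=0$ and $\lambda=2/\Delta$. For later stages it follows from (b), since $\lambda$ doubles.

Let $W$ be the union of $E$, $x^0$ and all sets moved during the stage. Every defect is adjacent to a column of $x+E\subseteq W$, and hence to exactly one component of $W$. It follows that (6) also holds, at the start of the stage, for the components of $W$.

A move on $U$ changes $\phi$ only on the component containing $U$, and lowers it by at least $\varepsilon|U|/3$. Each component $C$ of $W$ therefore satisfies
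$$|C|\le(4+18/\varepsilon)\,|E\cap C|\le20|E\cap C|/\varepsilon.$$
An erasure lowers $\phi(C)$ by at least $\varepsilon q/3$. So $C$ contains at most $18|E\cap C|/(\varepsilon q)\le|C|/\log n$ erasures. Let $S$ be the union of the components that contain an erasure. It has no more components than there are erasures, so it has all the stated properties. ∎

## IV. Results

### A. Adversarial errors and code distance

**Corollary 1.** Let $\tau=\max\{d,\log^3n\}$. In time $2^{O(\tau\log\log\tau/\sqrt{\log\tau})}$ and polynomial space, one can compute $d$ together with a minimum-weight logical operator. Within the same bounds, one can correct every error of weight less than $d/2$.

*Proof.* For the distance, apply Theorem 1 with unit costs, $s=0$, $b=1$, and each row of $L$ as $g$. Start at $t=\lceil\log^3n\rceil$ and double $t$ until some output has weight at most $t$. This first happens when $t\ge d$, and the lightest output then has weight $d$.

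For decoding, use unit costs, $g=0$, $b=0$ and $t=\lceil\tau\rceil$. The output $z$ satisfies $H(z+E)=0$ and $|z+E|\le2|E|<d$, so it succeeds. ∎

### B. Local stochastic noise

The noise is *local stochastic* of strength $p$ if $\Pr[S\subseteq E]\le p^{|S|}$ for every set of columns $S$. Put $Q=24\Delta^2$ and $p_0=(2Q)^{-44}$.

**Theorem 2.** Fix $0<p<p_0$, and let $\delta$ be a given integer with $\log^3n\le\delta\le d$. There is a deterministic polynomial-space decoder that corrects every error of weight less than $\delta/2$ and has logical error probability
$$P_L\le(p/p_0)^{\delta/2}$$
under local stochastic noise of strength $p$. On every syndrome, it runs in time
$$2^{O(\delta\,\log\log n\,\log\log\delta/\sqrt{\log\delta})},$$
where the implicit constant depends on $\Delta$ and $p$. In particular, if $d\ge n^\alpha$, the choice $\delta=d$ gives time $2^{O(d(\log\log d)^2/\sqrt{\log d})}$.

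*Proof.* Choose a rational $\varepsilon$ with
$$20\log(2Q)\le\varepsilon\log(1/p)\le21\log(2Q).$$
Then $\varepsilon<1/2$. Put $D=\lceil(\delta/2)\log(1/p)\rceil+2$. The decoder uses Algorithm 1 with unit costs, $g=0$ and $b=0$, as follows.

1. Run Algorithm 1 on $s$ with $t=\delta$. If its output has weight at most $\delta$, return it.
2. Otherwise, run the predecoder to obtain $x$.
3. Run Algorithm 1 on $s+Hx$ with $t=JD$. If it produces $z$, return $x+z$.

An output of step 1 has minimum weight, which gives the adversarial guarantee. The running time follows from Theorem 1, because $JD=O(\delta\log\log n)$ and $\log(JD)=\Theta(\log\delta)$.

Define two bad events:

- $\mathcal B_1$: some compact set $S$ has $|S|\ge D$ and $|E\cap S|\ge\varepsilon|S|/20$.
- $\mathcal B_2$: some connected set $C$ has $|C|\ge\delta$ and $|E\cap C|\ge(1/2-\varepsilon)|C|$.

A set as in $\mathcal B_2$ is compact, since $\delta\ge\log n$. Our choice of $\varepsilon$ gives
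$$Qp^{\varepsilon/20}\le\tfrac12,\qquad Qp^{1/2-\varepsilon}\le\tfrac12(p/p_0)^{1/2}.$$
Summing the bound of Appendix A over set sizes yields
$$\Pr[\mathcal B_1]\le2^{1-D}\le\tfrac12p^{\delta/2},\qquad\Pr[\mathcal B_2]\le2^{1-\delta}(p/p_0)^{\delta/2}.$$
These add up to at most $(p/p_0)^{\delta/2}$. We show that decoding succeeds when neither event occurs.

*The residual syndrome has a small explanation.* Let $F$ be the union of all erased sets. Since $\mathcal B_1$ does not occur, each set $S$ in Lemma 4(c) has fewer than $D$ columns. Hence $|F|<JD$, and $F$ has at most $JD/\log n$ components.

No defect survives the last stage, because any column adjacent to one could be erased. So $s+Hx$ is supported on dead checks. Let $X$ be the union of the components of $x\cup E$ that are adjacent to a dead check. On every other component, $x+E$ has zero syndrome. Therefore
$$H\bigl((x+E)\cap X\bigr)=s+Hx.$$

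Each component of $X$ meets or is adjacent to $F$, so $X\cup F$ has at most $JD/\log n$ components. Lemma 4(b) gives $|X|\le4|E\cap X|$.

Suppose that $|X|\ge JD$. Then $X\cup F$ is compact and has size between $D$ and $2|X|$. At least one eighth of it lies in $E$, which implies $\mathcal B_1$. We conclude that $|X|<JD$. By Theorem 1, step 3 finds a minimum-weight $z$ with $Hz=s+Hx$.

*The correction is logically correct.* Every component of $x+z+E$ has zero syndrome. If decoding fails, some component $C$ has nontrivial logical action, and so $|C|\ge d\ge\delta>q$.

Minimality of $z$ gives $|z+C|\ge|z|$, that is, $|z\cap C|\le|C|/2$. Lemma 4(a) gives $|x\cap C|\le\varepsilon|C|$. Since $C\subseteq x\cup z\cup E$, we obtain
$$|E\cap C|\ge(1/2-\varepsilon)|C|,$$
which implies $\mathcal B_2$. The same argument with $x=0$ covers an output of step 1. ∎

The exponent $d/2$ is that of the standard bound for unrestricted minimum-weight decoding [18], although our $p_0$ is much smaller. For polynomial distance, Theorem 2 makes the failure probability superpolynomially small in the time budget. This is consistent with the conditional lower bound of [9], which concerns budgets polynomial in $n$.

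### C. Bivariate bicycle codes under the three noise models

Only the sparsity of $H$ has been used, so the results cover the three noise models of [1]. For BB codes one may take $\Delta=6$ under data qubit noise and $\Delta=8$ under phenomenological noise. Under circuit-level noise, a constant-depth syndrome extraction circuit again gives a constant $\Delta$; the row weight reported in [1] is $34$.

In the last two models, $n$ counts the error mechanisms over all rounds, and $d$ is the distance of the corresponding noise parity check matrix. No geometric locality is needed, so the three-term polynomials defining the BB codes may vary along the family. For any such family with polynomial distance, the exponential budget $dj^d$ is replaced by $2^{o(d)}$.

## V. Conclusions

The cost of exact decoding need not be exponential in the error weight. A closed tree of weight $t$ can be cut, relative to a cheaply guessed anchor set, into blocks whose consistency is checked with $O(t\log\log t)$ bits. Combined with subexponential constraint solving, this gives subexponential algorithms for minimum-weight decoding and for the distance of arbitrary sparse codes. With the predecoder, it also gives the error exponent $d/2$ under a hard deadline of $2^{o(d)}$ for codes of polynomial distance.

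These results are asymptotic. We have not implemented the decoder, the constant $p_0$ is far below practical noise rates, and we claim no speedup for the small codes simulated in [1].

Two questions remain. The first is whether the factor $\log\log t$ in Theorem 1 can be removed, which would match the bound of [13] when $t=\Theta(n)$. The second is whether the threshold in Theorem 2 can be brought close to that of minimum-weight decoding.

## Appendix A: Counting compact sets

For $0<\theta\le1$, the probability that some compact set $S$ of size $k$ has $|E\cap S|\ge\theta k$ is at most $(Qp^\theta)^k$.

To see this, recall that a graph of maximum degree $\Gamma$ has at most $(\mathrm e\Gamma)^r$ connected sets of size $r$ containing a given vertex [19]. The adjacency graph of the columns has degree at most $\Delta^2$. We specify $S$ and a subset of it by choosing:

- the sequence of component sizes, in at most $2^k$ ways;
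- one column in each component, in at most $n^{k/\log n}=2^k$ ways;
- the components themselves, in at most $(3\Delta^2)^k$ ways;
- the subset, in at most $2^k$ ways.

There are at most $(24\Delta^2)^k=Q^k$ choices. A subset of size at least $\theta k$ lies in $E$ with probability at most $p^{\theta k}$, and a union bound proves the claim.
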